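\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\om}{\omega}
\newcommand{\cantor}{2^{\omega}}
\newcommand{\baire}{\omega^{\omega}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\id}{\mathcal{J}}
\newcommand{\set}[2]{\{#1 \mid #2\}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Filling Borel sets with Borel isomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mauldin asked whether a Borel subset of the unit square, all of whose horizontal and vertical sections are comeager, can be partitioned into graphs of Borel automorphisms of the unit interval. We show that the answer is affirmative for $G_\delta$ sets, and more generally for the intersection of an $F_\sigma$ and a $G_\delta$ set; the partition itself can then be chosen Borel. For the union of an $F_\sigma$ and a $G_\delta$ set the answer is negative, even if the set contains infinitely many disjoint such graphs. For one set of the latter kind the existence of a partition is equivalent to the Continuum Hypothesis.
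\end{abstract}

\maketitle

\section{Introduction}

A selection theorem finds one function inside a given planar set, and a parametrization theorem decomposes the whole set into functions. A basic example is Mauldin's theorem \cite{mauldin_param} that a Borel subset of $[0,1]^2$ with non-meager vertical sections is the disjoint union of a Borel family of graphs of Borel functions. In this article we treat the two-sided problem, where the functions are required to be bijections.

Let $X$, $Y$ be Polish spaces and $B \subseteq X \times Y$. A \emph{matching} of $B$ is a subset of $B$ which is the graph of a bijection of $X$ onto $Y$. Thus the Borel matchings are the graphs of Borel isomorphisms that lie in $B$. Graf and Mauldin \cite{graf_mauldin} proved that, given probability measures on $X$ and $Y$, a Borel set with uncountable sections has a Borel matching once a null set is discarded on each side. If nothing may be discarded, then even non-meager sections do not suffice, see \cite[Th\'eor\`eme 3]{dsr} and the discussion in \cite[Section 1]{lecomte}. The following positive result is the closest to ours.

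\begin{theorem}[Debs and Saint Raymond \cite{dsr}]
\label{theorem dsr}
If $X$ and $Y$ are non-empty perfect compact metrizable spaces, then every $G_\delta$ subset of $X \times Y$ with dense horizontal and vertical sections has a Borel matching.
\end{theorem}

We say that $B$ \emph{can be filled} if it is the union of pairwise disjoint Borel matchings. \textbf{Mauldin's problem} \cite[Problem 5.2]{mauldin_problems} asks whether every Borel subset of $[0,1]^2$ with comeager horizontal and vertical sections can be filled. (Its companion, Problem 5.1 on disjoint Borel selectors, was solved by Becker and Dougherty \cite{bd}.) The question may be read for all Borel sets, or for the $G_\delta$ sets of Theorem \ref{theorem dsr}. We settle it in both readings, and the answers are different.

We begin with the \textbf{positive answer}. A \emph{Borel resolution} of $B$ is a family $(M_t)_{t \in \cantor}$ of pairwise disjoint matchings with union $B$, such that the relation ``$(x,y) \in M_t$'' is Borel. This is the same as a Borel function $B \to \cantor$ which takes each value exactly once on each horizontal and each vertical section, in the manner of a Latin square.

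\begin{theorem}
\label{theorem positive}
Suppose that $X$ and $Y$ are non-empty perfect $\sigma$-compact Polish spaces, and that $A \subseteq X \times Y$ is the intersection of an $F_\sigma$ and a $G_\delta$ set. If all horizontal and vertical sections of $A$ are comeager, then every Borel set $B$ with $A \subseteq B \subseteq X \times Y$ has a Borel resolution.
\end{theorem}

The proof is in Section \ref{section positive} and does not use Theorem \ref{theorem dsr}. The hypothesis on the spaces cannot be relaxed.

\begin{corollary}
\label{corollary spaces}
For all non-empty perfect Polish spaces $X$, $Y$ the following are equivalent:
\begin{enumerate}
\item[(i)] $X$ and $Y$ are $\sigma$-compact;
\item[(ii)] every $G_\delta$ subset of $X \times Y$ with dense sections has a Borel resolution;
\item[(iii)] every $G_\delta$ subset of $X \times Y$ with dense sections has a Borel matching.
\end{enumerate}
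\end{corollary}

Removing matchings one after the other is of little use for Theorem \ref{theorem positive}, since after uncountably many steps the remainder need not be Borel. Instead we produce continuum many disjoint matchings at once, and then let every uncovered point be absorbed by its own countable group of them. The second step needs no topological hypothesis.

\begin{theorem}
\label{theorem criterion}
Suppose that $X$ and $Y$ are Polish spaces and that $B \subseteq X \times Y$ is Borel.
\begin{enumerate}
\item[(i)] If $B$ has a Borel family $(M_t)_{t \in \cantor}$ of pairwise disjoint matchings, then it has a Borel resolution.
\item[(ii)] If $B$ has $2^{\aleph_0}$ pairwise disjoint Borel matchings, then it can be filled.
\end{enumerate}
\end{theorem}

The \textbf{negative answer} appears already in the class dual to the one of Theorem \ref{theorem positive}.

\begin{theorem}
\label{theorem negative}
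For every cardinal $\kappa \leq \aleph_1$ there is a set $B_\kappa \subseteq [0,1]^2$ such that
\begin{enumerate}
\item[(i)] $B_\kappa$ is the union of an $F_\sigma$ and a $G_\delta$ set;
\item[(ii)] all horizontal and vertical sections of $B_\kappa$ are comeager and of Lebesgue measure $1$;
\item[(iii)] $B_\kappa$ has $\kappa$ pairwise disjoint Borel matchings, and no more.
\end{enumerate}
In particular $B_\kappa$ cannot be filled if $\kappa \leq \aleph_0$.
\end{theorem}

As we mentioned, sets with large sections and no Borel matching were known. The point of the theorem is the case $\kappa \geq 1$, where matchings do exist. The last case has the following consequence.

\begin{corollary}
\label{corollary CH}
The set $B_{\aleph_1}$ has no Borel resolution. It can be filled if and only if the Continuum Hypothesis holds.
\end{corollary}

These two results are proved in Section \ref{section negative}. We do not know whether the list of cardinals in Theorem \ref{theorem negative} can be continued.

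\begin{question}
Does every Borel set with $\aleph_2$ pairwise disjoint Borel matchings have a Borel resolution?
\end{question}

Our constructions work for hypergraphs, and so they apply also to \textbf{Steiner systems}. For $1 \leq r < k$, an $(r,k)$-Steiner system on $X$ is a family of $k$-element subsets of $X$ such that every $r$-element subset lies in exactly one of them. The $k$-element subsets of an infinite set can be partitioned into such systems \cite{cameron}. We obtain a Borel partition, and we allow restrictions on the blocks.

\begin{theorem}
\label{theorem steiner}
Suppose that $X$ is a non-empty perfect $\sigma$-compact Polish space and $1 \leq r < k$. Let $G \subseteq X^k$ be a $G_\delta$ set whose section at every $r$-tuple of distinct points is dense in $X^{k-r}$. Let $\mathcal{H}$ be a Borel family of $k$-element subsets of $X$, which contains $\{x_1,\dots,x_k\}$ whenever $(x_1,\dots,x_k) \in G$ and the $x_i$ are distinct. Then $\mathcal{H}$ is partitioned by a Borel family $(\mathcal{S}_t)_{t \in \cantor}$ of $(r,k)$-Steiner systems on $X$.
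\end{theorem}

\subsection{Notation.}

We write $I = [0,1]$, and $[X]^k$ for the set of $k$-element subsets of $X$. The vertical section of $B \subseteq X \times Y$ at $x$ is $B_x$. The word ``sections'' without qualification refers to both directions. Functions are identified with their graphs, so two functions are disjoint when they differ at every point. A \emph{Borel uniformization} of $B$ is a Borel function $u: X \to Y$ with $u(x) \in B_x$ for all $x$.

We use freely that a function with Borel graph is Borel, that injective Borel images of Borel sets are Borel, and that all uncountable standard Borel spaces are isomorphic \cite[14.12, 15.1, 15.6]{kechris}.

\subsection{Hypergraphs.}

A \emph{Borel hypergraph} $(V,H)$ consists of a standard Borel space $V$ of \emph{vertices} and a Borel family $H$ of finite subsets of $V$, the \emph{edges}, each having at least two elements. A \emph{matching} is a set $M \subseteq H$ which partitions $V$, and $M(v)$ is the edge of $M$ containing $v$. A family $(M_t)_{t \in T}$ of matchings, indexed by a standard Borel space, is \emph{Borel} if $\set{(t,d)}{d \in M_t}$ is Borel. In this case $(t,v) \mapsto M_t(v)$ is a Borel function. Borel resolutions of $H$ are defined as before.

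Two matchings $M$, $M'$ are \emph{orthogonal} if $|d \cap d'| \leq 1$ for all $d \in M$ and $d' \in M'$. Orthogonal matchings are disjoint, and the converse holds when all edges have two elements. A set $B \subseteq X \times Y$ is regarded as a hypergraph with two-element edges on the disjoint union of $X$ and $Y$.

\subsection{Two known results.}

The following are needed only for the case $\kappa = \aleph_1$ of Theorem \ref{theorem negative}. By $\mathrm{cov}(\mathcal{M})$ we mean the least number of meager sets which cover $\R$.

\begin{theorem}[Larman \cite{larman}, see also \cite{bd}]
\label{theorem larman}
A Borel subset of $I \times I$, all of whose vertical sections are closed and uncountable, has $\aleph_1$ pairwise disjoint Borel uniformizations.
\end{theorem}

\begin{theorem}[Stern \cite{stern}, see Theorem 2 of \cite{bd}]
\label{theorem stern}
For every $1 \leq \xi < \om_1$ there is a Borel subset of $\baire$ which is not the union of fewer than $\mathrm{cov}(\mathcal{M})$ sets of class $\mathbf{\Pi}^0_\xi$.
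\end{theorem}

Both remain true with $\cantor$ as the underlying space. For the first, use a Borel isomorphism in the first coordinate and a topological embedding in the second. For the second, embed $\baire$ into $\cantor$.

\section{The construction of Borel resolutions}

\subsection{Absorbing the uncovered edges.}

A countable graph in which all degrees are infinite splits into perfect matchings by a classical greedy argument. We apply this argument to a single connected component, uniformly in a parameter.

\begin{lemma}
\label{lemma absorption}
Let $(V,H)$ be a Borel hypergraph and $E \subseteq H$ be Borel. Suppose that $(M_{e,n})_{(e,n) \in E \times \om}$ is a Borel family of matchings, and that for each $e$ the matchings $M_{e,n}$, $n \in \om$, are pairwise orthogonal. Then there is a Borel family $(M'_{e,n})_{(e,n) \in E \times \om}$ of matchings such that for each $e$ the sets $M'_{e,n}$, $n \in \om$, form a partition of
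\[
H_e := \{e\} \cup \bigcup_{n \in \om} M_{e,n}.
\]
\end{lemma}

\begin{proof}
Fix $e \in E$. Let $W_e$ be the least set of vertices which contains $e$ and contains every edge of $H_e$ that it meets. Let $K_e$ be the set of edges of $H_e$ contained in $W_e$.

Both sets have enumerations which are Borel in $e$. Indeed, fix a Borel linear ordering of $V$, and let $d[j]$ be the $j$-th element of the edge $d$, or its last element if $j \geq |d|$. The members of $W_e$ are obtained from the points $e[j]$ by finitely many applications of the functions $v \mapsto M_{e,n}(v)[j]$. The members of $K_e$ are $e$ and the edges $M_{e,n}(v)$ with $v \in W_e$. So we may write, with repetitions,
\[
W_e = \set{v_i(e)}{i \in \om}, \qquad K_e = \set{d_i(e)}{i \in \om},
\]
where the functions $v_i$, $d_i$ are Borel. We suppress the argument $e$.

Call a partial function from $K_e$ to $\om$ \emph{proper} if distinct edges with the same value are disjoint. We define finite proper functions $\emptyset = c_0 \subseteq c_1 \subseteq \cdots$. Let $F_m$ be the union of the edges in the domain of $c_m$, and fix a bijection $\langle \cdot,\cdot \rangle: \om^2 \to \om$. We put $c_{m+1} = c_m$ except in the following two cases.\smallskip

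\emph{Case 1.} We have $m = 2i$ and $d_i$ is not in the domain of $c_m$. Then we give to $d_i$ the least value which is not in the range of $c_m$.\smallskip

\emph{Case 2.} We have $m = 2\langle i,n \rangle + 1$ and no edge containing $v_i$ has the value $n$. By orthogonality the sets $M_{e,j}(v_i) \setminus \{v_i\}$, $j \in \om$, are pairwise disjoint. Take the least $j$ for which this set misses the finite set $F_m$, and give to $M_{e,j}(v_i)$ the value $n$. This edge has a vertex outside $F_m$, so it had no value before. It is disjoint from all edges of value $n$, since those lie in $F_m \setminus \{v_i\}$. Hence $c_{m+1}$ is proper.\smallskip

The function $c = \bigcup_m c_m$ is proper, and by Case 1 its domain is $K_e$. By Case 2 each $c^{-1}(n)$ is a partition of $W_e$. On the other hand, the edges of $M_{e,n}$ which miss $W_e$ form a partition of $V \setminus W_e$. Therefore the sets
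\[
M'_{e,n} = c^{-1}(n) \cup \set{d \in M_{e,n}}{d \cap W_e = \emptyset}
\]
are matchings, and they partition $H_e$.

All tests in the two cases are Borel conditions on $e$. By induction on $m$, the set $E$ splits into countably many Borel pieces, on each of which $c_m$ is described by a fixed finite list of equations $c_m(d_i(e)) = n$. Thus each condition ``$c(d_i(e)) = n$'' is Borel in $e$, and the new family is Borel.
\end{proof}

Theorem \ref{theorem criterion} is the special case of the next result where all edges have two elements.

\begin{proposition}
\label{proposition criterion}
Let $(V,H)$ be a Borel hypergraph.
\begin{enumerate}
\item[(i)] If it has a Borel family $(M_t)_{t \in \cantor}$ of pairwise orthogonal matchings, then it has a Borel resolution.
\item[(ii)] If it has $2^{\aleph_0}$ pairwise orthogonal Borel matchings, then $H$ is the union of pairwise disjoint Borel matchings.
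\end{enumerate}
\end{proposition}

\begin{proof}
(i) The set $\bigcup_t M_t$ is an injective projection of a Borel set, so $E = H \setminus \bigcup_t M_t$ is Borel. The disjoint union of $E \times \om$ and $\cantor$ is Borel isomorphic to $\cantor$. We can therefore split the given family into two Borel families $(M_{e,n})_{(e,n) \in E \times \om}$ and $(N_t)_{t \in \cantor}$. The sets $H_e$ of Lemma \ref{lemma absorption}, $e \in E$, together with the sets $N_t$, partition $H$. Hence so do the matchings $M'_{e,n}$ and $N_t$. Indexing them again by $\cantor$ we obtain a Borel resolution.

(ii) Let $E$ be the set of uncovered edges. It need not be Borel, but it has cardinality at most $2^{\aleph_0}$. We split the given matchings as in (i), using an arbitrary bijection of the index sets, and we apply Lemma \ref{lemma absorption} to each singleton $\{e\} \subseteq E$ separately.
\end{proof}

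\subsection{From sunflowers to orthogonal matchings.}

\begin{definition}
A \emph{sunflower system} in a Borel hypergraph $(V,H)$ is a Borel function $f: V \times \cantor \to H$ such that $v \in f(v,t)$ for all $v$, $t$, and the \emph{petals} $f(v,t) \setminus \{v\}$ are pairwise disjoint as $(v,t)$ ranges over $V \times \cantor$.
\end{definition}

In other words, each point of a petal determines both $v$ and $t$.

\begin{proposition}
\label{proposition sunflower}
A Borel hypergraph with a sunflower system has a Borel resolution.
\end{proposition}

\begin{proof}
We use a parity argument as in the Schr\"oder--Bernstein Theorem, after arranging that all backward chains are finite. By a Borel isomorphism we may assume that the system $f$ is defined on $V \times \cantor \times \om$. Define the \emph{level} of a vertex $u$ by
\[
l(u) =
\begin{cases}
n, & \text{if } u \in f(v,t,n) \setminus \{v\} \text{ for some } v, t,\\
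0, & \text{if $u$ lies in no petal}.
\end{cases}
\]
The Borel set $\set{(u,v,t,n)}{u \in f(v,t,n) \setminus \{v\}}$ projects injectively to its first coordinate. So the union of the petals is Borel, and on it $(v,t,n)$ is a Borel function of $u$. In particular $l$ is Borel. Put
\[
f_t(v) = f(v,t,l(v)+1).
\]
All vertices of $f_t(v)$ other than $v$ have level $l(v)+1$. Thus $v$ is the unique vertex of least level in $f_t(v)$.

Say that $v$ is the \emph{$t$-parent} of $u$ if $u \in f_t(v) \setminus \{v\}$. A vertex has at most one $t$-parent, and the parent has smaller level. Hence, starting from $u$, we can pass to the $t$-parent only a finite number $p_t(u)$ of times. The function $(t,u) \mapsto p_t(u)$ is Borel. Define
\[
M_t = \set{f_t(v)}{p_t(v) \text{ is even}}.
\]
This is a Borel family, because $(t,v) \mapsto (t,f_t(v))$ is Borel and injective.

We have $u \in f_t(v)$ exactly when $v$ is $u$ or the $t$-parent of $u$. If $u$ has no $t$-parent then $p_t(u) = 0$. If it has the $t$-parent $v$, then exactly one of $p_t(u)$, $p_t(v)$ is even. So $M_t$ is a matching.

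Suppose finally that $f_t(v) \cap f_s(w)$ contains distinct vertices $u$, $u'$, say with $l(u) \geq l(u')$. Then $u$ is not the unique vertex of least level in either edge. It therefore lies in both petals, and so $t = s$. The matchings $M_t$ are thus pairwise orthogonal, and Proposition \ref{proposition criterion} applies.
\end{proof}

\section{The positive answer}
\label{section positive}

\subsection{Injective selections with a parameter.}

We work under a hypothesis which is weaker than the one of Theorem \ref{theorem positive}.

\begin{definition}
A set $B \subseteq X \times Y$ has \emph{thick vertical sections} if there is a $G_\delta$ set $G \subseteq X \times Y$ with dense vertical sections, such that for every $x$ there is a non-empty open $W \subseteq Y$ with $G_x \cap W \subseteq B_x$. Thick horizontal sections are defined symmetrically, possibly with a different $G$.
\end{definition}

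Injective selections of $G_\delta$ sets over a compact space were studied in \cite{dsr}. We need a version with a parameter and several coordinates, which we obtain from a Cantor scheme in the style of Mycielski \cite{mycielski}.

\begin{lemma}
\label{lemma coding}
Suppose that $X$ is a non-empty $\sigma$-compact Polish space, $Y$ is a non-empty perfect Polish space, and $m \geq 1$. If $B \subseteq X \times Y^m$ is Borel with thick vertical sections, then there is a Borel function $\varphi = (\varphi_1,\dots,\varphi_m): X \times \cantor \to Y^m$ such that $\varphi(x,t) \in B_x$ for all $x$, $t$, and the function $(i,x,t) \mapsto \varphi_i(x,t)$ is injective.
\end{lemma}

\begin{proof}
Let $G = \bigcap_{n \geq 1} O_n$ witness the thickness, where the $O_n$ are open. Fix a complete compatible metric on $Y$.\smallskip

\emph{Claim.} Let $K \subseteq X$ be non-empty compact and $W \subseteq Y^m$ be non-empty open. Then there are a compact nowhere dense $L \subseteq Y$ and a Borel function $\psi: K \times \cantor \to W \cap L^m$ such that $\psi(x,t) \in G_x$ for all $x$, $t$, and $(i,x,t) \mapsto \psi_i(x,t)$ is injective.\smallskip

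\emph{Proof of the claim.} Take a continuous surjection $p: \cantor \to K$. Put $Z = (\cantor)^3$ and $q(a,t,r) = p(a)$. We construct finite partitions $\mathcal{P}_n$ of $Z$ into non-empty clopen sets, each refining the preceding one, and non-empty open boxes $U_C = U^1_C \times \dots \times U^m_C$ for $C \in \mathcal{P}_n$. (The box depends also on $n$, which we omit from the notation.) We start with $\mathcal{P}_0 = \{Z\}$ and $U_Z \subseteq W$. For $n \geq 1$ we require:
\begin{enumerate}
\item[(a)] the sets $C \in \mathcal{P}_n$ and the sets $U^i_C$ have diameter at most $2^{-n}$;
\item[(b)] the sets $U^i_C$, where $C \in \mathcal{P}_n$ and $1 \leq i \leq m$, are pairwise disjoint;
\item[(c)] $\overline{U_C} \subseteq U_{C'}$ if $C \in \mathcal{P}_n$, $C' \in \mathcal{P}_{n-1}$ and $C \subseteq C'$;
\item[(d)] $q[C] \times U_C \subseteq O_n$ for $C \in \mathcal{P}_n$.
\end{enumerate}

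Let $z \in C' \in \mathcal{P}_{n-1}$. The section of $O_n$ at $q(z)$ is dense, so it meets $U_{C'}$. Since $O_n$ is open, there are a clopen neighborhood $C \subseteq C'$ of $z$ and a non-empty open box $U \subseteq U_{C'}$ with $q[C] \times U \subseteq O_n$. By compactness of $Z$ we get a finite clopen partition $\mathcal{P}_n$ into sets of diameter at most $2^{-n}$, together with boxes which satisfy (d) and lie in the corresponding $U_{C'}$. As $Y$ is perfect, we can pick pairwise distinct points, one in each side of each of these boxes. Replacing the sides by small balls around these points we obtain (a)--(d).

For $z \in Z$ let $h(z) = (h_1(z),\dots,h_m(z))$ be the unique point common to the boxes attached to the cells which contain $z$. Then $h$ is continuous and $h(z) \in W \cap G_{q(z)}$. By (a) and (b) the function $(i,z) \mapsto h_i(z)$ is injective. The compact sets
\[
L_r = \bigcup_{i=1}^m h_i[\cantor \times \cantor \times \{r\}], \qquad r \in \cantor,
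\]
are therefore pairwise disjoint, and so we can fix an $r$ for which $L = L_r$ has empty interior. The lexicographically least element $s(x)$ of $p^{-1}(x)$ is a Borel function of $x \in K$. We take $\psi(x,t) = h(s(x),t,r)$, and the claim is proved.\smallskip

Now let $W$ range over a countable basis of non-empty open subsets of $Y^m$. The sets $\set{x}{G_x \cap W \subseteq B_x}$ are coanalytic and cover $X$. By the Novikov Separation Theorem \cite[28.5]{kechris} they have Borel subsets which still cover $X$. Using also the $\sigma$-compactness of $X$, we find a partition of $X$ into Borel sets $X_j$, $j \in \om$, non-empty compact sets $K_j \supseteq X_j$, and non-empty open sets $W_j$ with $G_x \cap W_j \subseteq B_x$ for all $x \in X_j$.

By recursion on $j$ apply the claim to $K_j$ and to the open set
\[
W_j \cap \Big( Y \setminus \bigcup_{j' < j} L^{j'} \Big)^m,
\]
obtaining $L^j$ and $\psi^j$. This open set is non-empty because the sets $L^{j'}$ are nowhere dense. The coordinates of $\psi^j$ take their values in $L^j \setminus \bigcup_{j' < j} L^{j'}$. Hence the function given by $\varphi(x,t) = \psi^j(x,t)$ for $x \in X_j$ is as required.
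\end{proof}

\begin{theorem}
\label{theorem thick}
If $X$ and $Y$ are non-empty perfect $\sigma$-compact Polish spaces, then every Borel set $B \subseteq X \times Y$ with thick vertical and thick horizontal sections has a Borel resolution.
\end{theorem}

\begin{proof}
Lemma \ref{lemma coding} with $m=1$ gives Borel injections $\varphi: X \times \cantor \to Y$ and $\psi: Y \times \cantor \to X$ with $(x,\varphi(x,t)) \in B$ and $(\psi(y,t),y) \in B$. On the disjoint union of $X$ and $Y$ put $f(x,t) = \{x,\varphi(x,t)\}$ and $f(y,t) = \{\psi(y,t),y\}$. The petals are distinct singletons, so $f$ is a sunflower system. We conclude by Proposition \ref{proposition sunflower}.
\end{proof}

Taking $G = X \times Y$ we see that this covers all Borel sets whose sections have non-empty interior.\smallskip

We can now \emph{prove Theorem \ref{theorem positive}}. Write $A = F \cap G$, where $F$ is $F_\sigma$ and $G$ is $G_\delta$. Each $G_x$ is dense. Each $F_x$ is a comeager $F_\sigma$ set, so it contains a non-empty open set $W$, and then $G_x \cap W \subseteq A_x \subseteq B_x$. The same holds in the other direction, and Theorem \ref{theorem thick} applies. \qed

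\subsection{The spaces have to be $\sigma$-compact.}

Next we \emph{prove Corollary \ref{corollary spaces}}. The implication (i) $\Longrightarrow$ (ii) is contained in Theorem \ref{theorem positive}, and (ii) $\Longrightarrow$ (iii) is trivial. For (iii) $\Longrightarrow$ (i) assume by symmetry that $X$ is not $\sigma$-compact.

By Hurewicz's Theorem \cite[7.10]{kechris} the space $X$ contains a closed copy of $\baire$, which is homeomorphic to $\baire \times \cantor \times \cantor$. Fixing the last coordinate gives uncountably many disjoint closed sets, and one of them has empty interior in $X$. So there is an embedding $\iota: \baire \times \cantor \to X$ with closed nowhere dense range.

Code the sequences of open subsets of $Y$ by subsets of $\om \times \om$, using a countable basis. The codes of sequences of dense open sets form a non-empty $G_\delta$ set, which is a continuous image of $\baire$. Hence there is a $G_\delta$ set $G \subseteq \baire \times Y$ with dense vertical sections such that every comeager subset of $Y$ contains some $G_z$. The set
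\[
B = (X \times Y) \setminus \set{(\iota(z,w),y)}{z \in \baire, \ w \in \cantor, \ y \notin G_z}
\]
is $G_\delta$ and has dense sections.

Suppose that $f$ is a Borel matching of $B$. The sets $f[\iota[\baire \times \{w\}]]$, $w \in \cantor$, are Borel and pairwise disjoint. So for some $w$ this set is meager, and it is then disjoint from some $G_z$. For $x = \iota(z,w)$ we get $(x,f(x)) \notin B$, a contradiction. \qed

\subsection{Borel partitions into Steiner systems.}

We finish this section with the \emph{proof of Theorem \ref{theorem steiner}}. The $r$-tuples of distinct points form an open subset of $X^r$, which is thus Polish and $\sigma$-compact. We apply Lemma \ref{lemma coding} to the part of $G$ over this set, with $m = k-r$ and with $\cantor \times \om$ as the space of parameters. Define the Borel function $l: X \to \om$ by $l(\varphi_i(\vec{x},t,n)) = n$, and $l(y) = 0$ if $y$ is not of this form.

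For $a \in [X]^r$ let $\vec{a}$ be its increasing enumeration in a fixed Borel linear ordering, and put
\[
n(a) = 1 + \max_{x \in a} l(x), \qquad b(a,t) = a \cup \set{\varphi_i(\vec{a},t,n(a))}{1 \leq i \leq k-r}.
\]
The added points are distinct, and they do not belong to $a$ because $l$ takes the value $n(a)$ on them. Hence $b(a,t) \in \mathcal{H}$.

Consider the Borel hypergraph with vertex set $[X]^r$ and edges $[b]^r$, $b \in \mathcal{H}$. Under the Borel injection $b \mapsto [b]^r$ its matchings correspond to the Steiner systems contained in $\mathcal{H}$. If $a' \in [b(a,t)]^r$ and $a' \neq a$, then $a'$ contains an added point. So every point of $a'$ at which $l$ is largest is an added point, and such a point determines $a$ and $t$. This shows that $(a,t) \mapsto [b(a,t)]^r$ is a sunflower system, and Proposition \ref{proposition sunflower} gives the partition. \qed

\section{The negative answer}
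\label{section negative}

The plan is to place continuum many copies of a given graph $R$ inside a set with large sections, in such a way that every Borel matching of the large set restricts to a matching on one of the copies. We denote by $\id$ the $\sigma$-ideal of subsets of $I$ which are both meager and Lebesgue null. In a family of pairwise disjoint Borel subsets of $I$, all but countably many members belong to $\id$.

\subsection{From arbitrary graphs to sets with large sections.}

\begin{lemma}
\label{lemma universal}
There is a set $U \subseteq \cantor \times I$, the intersection of an $F_\sigma$ and a $G_\delta$ set, such that every $U_z$ belongs to $\id$ and every member of $\id$ is contained in some $U_z$.
\end{lemma}

\begin{proof}
Let $(J_k)_{k \in \om}$ enumerate the relatively open subintervals of $I$ with rational endpoints. We view $z \in \cantor$ as a subset of $\om \times \om$ and put $O_n(z) = \bigcup \set{J_k}{(n,k) \in z}$. Let $Z$ be the set of all $z$ such that, for every $n$, the set $O_{2n}(z)$ is dense and $O_{2n+1}(z)$ has measure at most $2^{-n}$. Then $Z$ is $G_\delta$, and we take
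\[
(z,y) \in U \iff z \in Z \ \& \ (\exists n)[y \notin O_{2n}(z)] \ \& \ (\forall n)[y \in O_{2n+1}(z)]. \qedhere
\]
\end{proof}

We fix this set $U$, and a standard homeomorphism $\iota$ of $(\cantor)^3$ onto the middle-third Cantor set. Suppose that $S, T \subseteq \cantor$ are non-empty and both $F_\sigma$ and $G_\delta$, and that $R \subseteq S \times T$ is $F_\sigma$. A matching of $R$ will mean a bijection of $S$ onto $T$ contained in $R$. With $s \in S$, $t \in T$ and $z,w \in \cantor$ we define
\begin{align*}
C &= \iota[S \times \cantor \times \cantor], \qquad D = \iota[T \times \cantor \times \cantor],\\
N &= (C \times D) \ \cup \ \set{(\iota(s,z,w),y)}{y \in U_z \setminus D} \ \cup \ \set{(x,\iota(t,z,w))}{x \in U_z \setminus C},\\
R^\ast &= \set{(\iota(s,z,w),\iota(t,z,w))}{(s,t) \in R},\\
B(R) &= (I^2 \setminus N) \cup R^\ast.
\end{align*}

\begin{proposition}
\label{proposition transfer}
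The set $B(R)$ is the union of an $F_\sigma$ and a $G_\delta$ set, and the complement of each of its sections belongs to $\id$. Moreover the following hold for every cardinal $\lambda$.
\begin{enumerate}
\item[(a)] If $R$ has $\lambda$ pairwise disjoint Borel matchings, then so does $B(R)$.
\item[(b)] The converse is true provided that $\lambda < 2^{\aleph_0}$ and $\id$ is closed under unions of $\lambda$ sets.
\end{enumerate}
\end{proposition}

\begin{proof}
The three pieces of $N$ lie in the pairwise disjoint sets $C \times D$, $C \times (I \setminus D)$ and $(I \setminus C) \times D$, which are both $F_\sigma$ and $G_\delta$. Each piece has the form $F_k \cap G_k$, with $F_k$ an $F_\sigma$ and $G_k$ a $G_\delta$ subset of the corresponding one of these sets. So $N = (\bigcup_{k<3} F_k) \cap (\bigcup_{k<3} G_k)$. Since $R^\ast$ is $\sigma$-compact, $B(R)$ is of the stated class. Every section of $N$ is contained in a set of the form $C \cup D \cup U_z$, which is in $\id$.

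(a) Let $g_\alpha$, $\alpha < \lambda$, be pairwise disjoint Borel matchings of $R$. Necessarily $\lambda \leq 2^{\aleph_0}$, so we can choose distinct reals $r_\alpha$. Fix Borel isomorphisms $a: I \setminus C \to \R$ and $b: \R \to I \setminus D$. Put
\[
f_\alpha(\iota(s,z,w)) = \iota(g_\alpha(s),z,w) \ \text{ for } s \in S, \qquad f_\alpha(x) = b(a(x) + r_\alpha) \ \text{ for } x \notin C.
\]
As $(I \setminus C) \times (I \setminus D)$ misses $N$, these are pairwise disjoint Borel matchings of $B(R)$.

(b) Let $f_\alpha$, $\alpha < \lambda$, be pairwise disjoint Borel matchings of $B(R)$. For $w \in \cantor$ put $C_w = \iota[S \times \cantor \times \{w\}]$ and $D_w = \iota[T \times \cantor \times \{w\}]$. For fixed $\alpha$ the Borel sets $f_\alpha[C_w]$ are pairwise disjoint, and so are the sets $f_\alpha^{-1}[D_w]$. Hence
\[
A_{\alpha,w} := f_\alpha[C_w] \cup f_\alpha^{-1}[D_w]
\]
belongs to $\id$ for all but countably many $w$. Since $\lambda < 2^{\aleph_0}$, there is one $w$ with $A_{\alpha,w} \in \id$ for all $\alpha$. By the other hypothesis on $\lambda$ there is a $z$ with $\bigcup_\alpha A_{\alpha,w} \subseteq U_z$. We fix these $z$ and $w$.

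Let $s \in S$, $x = \iota(s,z,w)$ and $y = f_\alpha(x)$. Then $y \in U_z$, so $(x,y) \in N$, whether or not $y \in D$. But $(x,y) \in B(R)$, and therefore $(x,y) \in R^\ast$. That is, $y = \iota(t,z,w)$ for some $t$ with $(s,t) \in R$. In the same way, for every $t \in T$ the point $f_\alpha^{-1}(\iota(t,z,w))$ has the form $\iota(s,z,w)$ with $s \in S$. Thus the equation
\[
f_\alpha(\iota(s,z,w)) = \iota(g_\alpha(s),z,w)
\]
defines a Borel matching $g_\alpha$ of $R$, and the $g_\alpha$ are pairwise disjoint.
\end{proof}

\subsection{From uniformizations to matchings.}

The next lemma and its proof are due to Becker and Dougherty \cite{bd}, who build on an example of Mauldin \cite[3.2]{mauldin_param}. We repeat the argument because we need the set in the Cantor space and with an explicit definition.

\begin{lemma}
\label{lemma bd}
There is a closed set $P \subseteq \cantor \times \cantor$ with uncountable vertical sections such that, if $\mathrm{cov}(\mathcal{M}) > \aleph_1$, then $P$ does not have $\aleph_2$ pairwise disjoint Borel uniformizations.
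\end{lemma}

\begin{proof}
Take a lightface $\Pi^1_1$ set $\mathcal{U} \subseteq \cantor \times \cantor$ which is universal for the coanalytic subsets of $\cantor$. Apply $\Pi^1_1$-reduction \cite[4B]{moschovakis} to $\set{(a,b,c)}{(a,c) \in \mathcal{U}}$ and $\set{(a,b,c)}{(b,c) \in \mathcal{U}}$. We obtain disjoint $\Pi^1_1$ sets $D_0, D_1 \subseteq (\cantor)^3$ such that for every Borel $E \subseteq \cantor$ there are $a$, $b$ with $(D_0)_{(a,b)} = E$ and $(D_1)_{(a,b)} = \cantor \setminus E$. We identify $(\cantor)^3$ with $\cantor$, and for $k=0,1$ we fix a recursive tree $T_k$ on $2 \times \om$ whose body projects onto the complement of $D_k$.

Write $y \in \cantor$ as $0^{n_0} 1 0^{n_1} 1 \cdots$. The sequence $(n_i)$ is finite exactly when $y$ is in the countable set $Q$ of eventually zero sequences. Put $(x,y) \in P_k$ if
\[
(x \upharpoonright j, (n_0,n_2,\dots,n_{2j-2})) \in T_k
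\]
for every $j \geq 1$ such that $n_{2j-2}$ is defined. The set $P_k$ is closed. The set $(P_k)_x \setminus Q$ is empty if $x \in D_k$, and is uncountable otherwise, since the odd-indexed $n_i$ are free. Hence
\[
P = \set{(x,k^\frown y)}{k \in \{0,1\}, \ (x,y) \in P_k}
\]
is closed and has uncountable vertical sections.

To a Borel uniformization $u$ of $P$ we assign the Borel set
\[
E_u = \set{x}{u(x) = 1^\frown y \text{ for some } y \notin Q},
\]
which is disjoint from $D_1$. Among $\aleph_2$ pairwise disjoint Borel uniformizations there is a family $\mathcal{F}$ of size $\aleph_1$ for which all $E_u$ belong to one class $\mathbf{\Pi}^0_\xi$. If $x \in D_0$, then all but countably many points of $P_x$ have the form $1^\frown y$ with $y \notin Q$, so $x \in E_u$ for some $u \in \mathcal{F}$. Thus $\bigcup_{u \in \mathcal{F}} E_u$ separates $D_0$ from $D_1$. Taking sections, every Borel subset of $\cantor$ is the union of $\aleph_1$ sets of class $\mathbf{\Pi}^0_\xi$. By Theorem \ref{theorem stern} this implies $\mathrm{cov}(\mathcal{M}) \leq \aleph_1$.
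\end{proof}

With this $P$, let $S$ be the disjoint union of $\cantor$ and $P \times \cantor$, and let $T = P \times \cantor$. Both are identified with compact subsets of $\cantor$ in a standard way. Writing $\mathbf{0}$ for the zero sequence, we define the compact set
\[
R_P = \set{(x,((x,y),\mathbf{0}))}{(x,y) \in P} \ \cup \ \set{((p,a),(p,b))}{p \in P, \ a,b \in \cantor}.
\]

\begin{lemma}
\label{lemma gadget}
For every $\lambda \leq 2^{\aleph_0}$, the set $R_P \subseteq S \times T$ has $\lambda$ pairwise disjoint Borel matchings exactly when $P$ has $\lambda$ pairwise disjoint Borel uniformizations.
\end{lemma}

\begin{proof}
A Borel matching $g$ determines a Borel uniformization $u$ by $g(x) = ((x,u(x)),\mathbf{0})$, and disjoint matchings give disjoint uniformizations.

Conversely let $u_\alpha$, $\alpha < \lambda$, be pairwise disjoint Borel uniformizations. Identify the second factor of $P \times \cantor$ with $\R$ by a Borel isomorphism which sends $\mathbf{0}$ to $0$, and choose distinct $r_\alpha \in [1,2)$. Put $g_\alpha(x) = ((x,u_\alpha(x)),0)$ and
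\[
g_\alpha(p,a) =
\begin{cases}
(p,a+2r_\alpha), & \text{if } p \in u_\alpha \text{ and } a \in \{-r_\alpha,0,r_\alpha,2r_\alpha,\dots\},\\
(p,a+r_\alpha), & \text{otherwise}.
\end{cases}
\]
Then $g_\alpha$ maps $\{p\} \times \R$ bijectively onto $\{p\} \times (\R \setminus \{0\})$ if $p \in u_\alpha$, and onto $\{p\} \times \R$ if $p \notin u_\alpha$. So it is a Borel matching of $R_P$. The $g_\alpha$ are pairwise disjoint, because the $u_\alpha$ are and because the numbers $r_\alpha$, $2r_\alpha$, $\alpha < \lambda$, are all distinct.
\end{proof}

\subsection{The number of disjoint matchings and the Continuum Hypothesis.}

We are ready to \emph{prove Theorem \ref{theorem negative}}. We take $B_\kappa = B(R_\kappa)$, where $R_\kappa \subseteq S \times T$ is chosen as follows.
\begin{itemize}
\item If $\kappa = 0$, then $S = T = \{\mathbf{0}\}$ and $R_\kappa = \emptyset$.
\item If $1 \leq \kappa \leq \aleph_0$, then $S = T = \set{0^n 1^\frown \mathbf{0}}{n < \kappa}$ and $R_\kappa = S \times T$.
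\item If $\kappa = \aleph_1$, then $R_\kappa = R_P$.
\end{itemize}
Assertions (i) and (ii) follow from Proposition \ref{proposition transfer}.

In each case $R_\kappa$ has $\kappa$ pairwise disjoint Borel matchings. In the second case we use the translations of a group structure on $S$, and in the third Theorem \ref{theorem larman} and Lemma \ref{lemma gadget}. By (a) of Proposition \ref{proposition transfer} the set $B_\kappa$ has $\kappa$ such matchings as well.

If $\kappa \leq \aleph_0$ then the vertical sections of $R_\kappa$ have $\kappa$ elements, so $R_\kappa$ does not have more than $\kappa$ pairwise disjoint matchings. For finite $\kappa$ we finish by (b) of Proposition \ref{proposition transfer} with $\lambda = \kappa + 1$.

For $\kappa \in \{\aleph_0,\aleph_1\}$ we use absoluteness, as is done in \cite{bd}. Suppose that $B_\kappa$ has $\kappa^+$ pairwise disjoint Borel matchings, and fix Borel codes for them. Pass to a ccc generic extension which satisfies Martin's Axiom for $\aleph_2$ dense sets. Cardinals are preserved, and in the extension a union of $\aleph_2$ meager (null) sets is meager (null), see \cite[Chapters 16 and 26]{jech}. In particular $2^{\aleph_0} \geq \mathrm{cov}(\mathcal{M}) > \aleph_2$ there.

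The objects $U$, $\iota$, $P$, $R_\kappa$ and $B_\kappa$ were defined explicitly from recursive data. Their Borel codes are therefore the same in both models, and the results that we have proved about them hold in the extension. The statements that a coded Borel set is a matching of $B_\kappa$, and that two coded Borel sets are disjoint, are $\Pi^1_2$ in the codes. By the Shoenfield Absoluteness Theorem, $B_\kappa$ has $\kappa^+$ pairwise disjoint Borel matchings in the extension. There (b) of Proposition \ref{proposition transfer} applies with $\lambda = \kappa^+$, and so $R_\kappa$ has $\kappa^+$ pairwise disjoint Borel matchings. For $\kappa = \aleph_0$ we have seen that this is impossible, and for $\kappa = \aleph_1$ it contradicts Lemmas \ref{lemma bd} and \ref{lemma gadget}. This proves (iii).

A vertical section of $B_\kappa$ has $2^{\aleph_0}$ points and a matching uses one of them. So a filling of $B_\kappa$ consists of $2^{\aleph_0}$ matchings, which gives the last assertion. \qed

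\bigskip

It remains to \emph{prove Corollary \ref{corollary CH}}. If $B_{\aleph_1}$ can be filled, then $2^{\aleph_0} \leq \aleph_1$ by the preceding remark and (iii) of Theorem \ref{theorem negative}. If the Continuum Hypothesis holds, then $B_{\aleph_1}$ has $2^{\aleph_0}$ pairwise disjoint Borel matchings, and it can be filled by (ii) of Theorem \ref{theorem criterion}.

Finally, to be a Borel resolution of $B_{\aleph_1}$ is a $\Pi^1_2$ property of a Borel code. A Borel resolution would thus remain one in the generic extension used above. It would give there $2^{\aleph_0} > \aleph_1$ pairwise disjoint Borel matchings, contrary to Theorem \ref{theorem negative} applied in that model. \qed

\end{document}
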